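\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\title[The fibration theorem for noncritical maps]{A direct proof of the fibration theorem for noncritical maps on GCBA spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fujioka's theorem that a noncritical distance map on a geodesically complete space with curvature bounded above is locally a Hurewicz fibration with contractible fibers.
Homotopies are lifted by an explicit formula, without induction on dimension or any selection theorem.
The same construction proves that the map is open, with constants independent of the dimension.
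\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Maps whose coordinates are distance functions are a basic tool in the study of spaces with curvature bounds.
Under a lower bound, Perelman \cite{Per} showed that such a map is locally a bundle map at its regular points.
Under an upper bound, the natural class is that of \textit{GCBA spaces}, which are in addition separable, locally compact, and locally geodesically complete.
On these spaces, Lytchak and Nagano \cite{LN:geod}, \cite{LN:top} proved that strainer maps are locally Hurewicz fibrations.
Fujioka \cite{F} extended this to the larger class of noncritical maps.
The purpose of this paper is to give a simpler proof of his theorem.

We recall his definition.
Let $U$ be a tiny ball in a GCBA space (see Sec.\ \ref{sec:gcba}).
For $p\in U$, let $\Sigma_p$ be the space of directions, $T_p$ the tangent cone, and $a'\in\Sigma_p$ the direction toward a point $a\neq p$.
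The \textit{antipodal distance} of $\xi,\eta\in\Sigma_p$ is
\[\overline{|\xi\eta|}:=\sup_{\zeta\in\Sigma_p}\bigl(|\xi\zeta|+|\eta\zeta|\bigr)-\pi.\]

\begin{dfn}[{\cite[1.1]{F}}]\label{dfn:nc}
Let $p\in U$ and $a_1,\dots,a_k\in U\setminus\{p\}$.
The map $f=(|a_1\cdot|,\dots,|a_k\cdot|):U\to\mathbb R^k$ is \textit{$(\varepsilon,\delta)$-noncritical} at $p$ if, in $\Sigma_p$,
\begin{enumerate}
\item $\overline{|a_i'a_j'|}<\pi/2+\delta$ whenever $i\neq j$;
\item some $b\in U\setminus\{p\}$ satisfies $\overline{|a_i'b'|}<\pi/2-\varepsilon$ for all $i$.
\end{enumerate}
\end{dfn}

In \cite{F}, the number $\delta$ is taken sufficiently small in terms of $\varepsilon$ and the local dimension.
Here we only require
\begin{equation}\label{eq:small}
0<\varepsilon,\delta<\pi/2,\qquad 2\sin\delta\le\sin^2\varepsilon.
\end{equation}
The next two theorems contain \cite[1.6]{F} and \cite[1.7]{F}, respectively.

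\begin{thm}\label{thm:open}
Assume \eqref{eq:small} and that $f:U\to\mathbb R^k$ is $(\varepsilon,\delta)$-noncritical at $p$.
Then $f$ is $(\frac17\sin\varepsilon)$-open on a neighborhood of $p$, and $k\le\dim T_p$.
In the case of equality, $f$ restricts to a bi-Lipschitz open embedding of a neighborhood of $p$.
\end{thm}

\begin{thm}\label{thm:hure}
Assume \eqref{eq:small} and that $f:U\to\mathbb R^k$ is $(\varepsilon,\delta)$-noncritical at $p$.
Then $p$ has arbitrarily small contractible open neighborhoods $V$ for which $f:V\to f(V)$ is a Hurewicz fibration whose fibers are all contractible.
\end{thm}

\begin{rem}
For Theorem \ref{thm:open}, the condition \eqref{eq:small} is optimal up to the factor $2$.
Indeed, suppose $\sin^2\varepsilon<\sin^2\theta<\sin\delta$ with $0<\theta<\pi/2$.
In $\mathbb R^3$, the four directions $(\pm\cos\theta,0,-\sin\theta)$ and $(0,\pm\cos\theta,-\sin\theta)$, together with $b'=(0,0,1)$, satisfy Definition \ref{dfn:nc}.
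\end{rem}

The proof in \cite{F} first establishes openness, by successive approximation and an induction over iterated spaces of directions.
Openness is then used to retract a small ball to a fiber.
Finally, two fibration criteria of Ungar \cite{U}, which rest on Michael's selection theorem, are applied: one to the extended map $(f,|p\cdot|)$, after showing that it is again noncritical, and the other to $f$.
The related results in \cite{LN:top} and \cite{FG} also rely on Ungar's criteria.

We replace these steps by the construction of one continuous map.
For a small ball $B$ around $p$ and a small cube $W$ around $f(p)$, we find
\begin{equation}\label{eq:slice}
S:B\times W\to B\quad\text{with}\quad f(S(x,v))=v,\quad S(x,v)=x\ \text{ if }f(x)=v.
\end{equation}
Theorem \ref{thm:hure} follows from \eqref{eq:slice} in a few lines.
To obtain $S(x,v)$, we move $x$ toward $p$, then toward $b$, and then to the nearest point of the convex set $C_v=\bigcap_i\{f_i\le v_i\}$.

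The last two moves, and the idea of testing the nearest point against an extended shortest path from $a_i$, are taken from Fujioka's retraction to a single fiber \cite[5.6]{F}, which has predecessors in \cite[6.15]{K} and \cite[9.1]{LN:geod}.
We add two observations.
First, the test does not need openness.
It only needs a way back into $C_v$, and moving away from $b$ provides one.
With a prescribed length for the move toward $b$, the construction then reaches all nearby fibers continuously, so openness becomes a consequence.
Second, $f$ is almost linear along short segments from $p$, so the initial move toward $p$ gains more room than the other two moves use up.
This keeps $S$ inside $B$.
Maps like $S$ are the slicing functions of Hurewicz and Steenrod \cite{HS}.
Under a lower curvature bound, Xu \cite{X} lifted homotopies in a similar way, using retractions that vary continuously with the fiber.

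Secs.\ \ref{sec:nac} and \ref{sec:pre} fix the notation and list the standard facts we use.
Sec.\ \ref{sec:inf} estimates the derivatives of $f$ along shortest paths.
In Sec.\ \ref{sec:loc} we construct $S$ and prove both theorems.
No result of \cite{F} is used.

\section{Notation and conventions}\label{sec:nac}

We write $|xy|$ for the distance between two points, $|xC|$ for the distance from a point to a set, and $B(x,r)$ for an open ball.
On $\mathbb R^k$ we put $\|v\|:=\max_i|v_i|$ and $Q(r):=\{v\mid\|v\|<r\}$.

Throughout, $p$, $a_i$, and $b$ are as in Definition \ref{dfn:nc}, and \eqref{eq:small} holds.
After a translation of $\mathbb R^k$, the coordinates of $f$ are $f_i=|a_i\cdot|-|a_ip|$.
Thus $f(p)=0$ and $\|f(x)-f(y)\|\le|xy|$.
We set
\[\alpha:=\sin\varepsilon,\qquad L:=7/\alpha.\]

\section{Preliminaries}\label{sec:pre}

\subsection{GCBA spaces}\label{sec:gcba}

Let $\kappa$ be the upper curvature bound and $D_\kappa$ the diameter of the model plane of curvature $\kappa$.
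That the open ball $U$ is \textit{tiny} means that its radius $\rho$ is less than $\min\{1,D_\kappa/100\}$ and that the concentric closed ball $Y$ of radius $10\rho$ is compact and CAT($\kappa$).
The following hold in $Y$; see \cite[II.1--II.3]{BH} for the first three and \cite[Sec.\ 5.1]{LN:geod} for the last.
\begin{itemize}
\item The shortest path $xy$ is unique and depends continuously on $x$ and $y$.
In particular, balls contained in $U$ are contractible.
\item Distance functions are convex, and every point has a unique nearest point in any nonempty compact convex set.
\item For $a,q\neq y$, the angle $\angle ayq$ is upper semicontinuous in $(a,y,q)$, and continuous when $y$ is fixed.
The right derivative of $|a\cdot|$ at $y$ along $yq$ equals $-\cos\angle ayq$ (the first variation formula).
\item A shortest path in $U$ extends beyond either endpoint by length $\rho$ as a shortest path.
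\end{itemize}

Only for the claims involving $\dim T_p$ in Theorem \ref{thm:open}, we need one more fact: all sufficiently small balls around $p$ have Hausdorff dimension $\dim T_p$ \cite[Theorems 1.1, 1.2]{LN:geod}.

\subsection{Open maps and Hurewicz fibrations}

A continuous map $g$ from a metric space to $\mathbb R^k$ is \textit{$c$-open} if, for each $x$ and all small $s>0$, the image $g(B(x,s))$ contains the open Euclidean ball of radius $cs$ around $g(x)$.

A continuous map $g:V\to W$ is a \textit{Hurewicz fibration} if, for every space $Z$ and every homotopy $h_t:Z\to W$, each lift $H_0:Z\to V$ of $h_0$ extends to a homotopy $H_t:Z\to V$ with $g\circ H_t=h_t$.

\section{Infinitesimal properties}\label{sec:inf}

For distinct $a,x\in U$, we call a point $q$ \textit{opposite to $a$ at $x$} if $|xq|=\rho$ and $|aq|=|ax|+\rho$.
Such a point is obtained by extending $ax$, and it satisfies $\angle axq=\pi$.

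\begin{lem}\label{lem:ang}
If $N=B(p,r_0)$ is small enough, then for all $x,y\in N$ and all $j$:
\begin{enumerate}
\item $\angle a_jyq<\pi/2+\delta$ if $q$ is opposite to $a_i$ at $x$ for some $i\neq j$;
\item $\angle a_jyq<\pi/2-\varepsilon$ if $q$ is opposite to $b$ at $x$;
\item $\angle a_jyq<\angle a_jpq+1/(4L)$ if $|pq|=\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise one of the claims fails, with fixed indices, along sequences $x_n,y_n\to p$ and $q_n\in Y$.
By compactness we may assume $q_n\to q$.
Then
\[\limsup_{n\to\infty}\angle a_jy_nq_n\le\angle a_jpq.\]
In case (1), the point $q$ is opposite to $a_i$ at $p$.
Taking $\zeta=q'$ in the definition of the antipodal distance gives $\angle a_jpq\le\overline{|a_i'a_j'|}<\pi/2+\delta$, a contradiction.
Case (2) is the same, with $\angle a_jpq\le\overline{|a_j'b'|}<\pi/2-\varepsilon$.
In case (3), the contradiction comes from $\angle a_jpq_n\to\angle a_jpq$.
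\end{proof}

Fix such a ball $N\subset U\setminus\{a_1,\dots,a_k,b\}$ with $r_0<\rho/2$.
For $v\in\mathbb R^k$, consider the compact convex set
\[C_v:=\{y\in Y\mid f_j(y)\le v_j\text{ for all }j\}.\]
The second part of the next lemma is a metric analog of the usual error bound for convex inequalities (cf.\ \cite{R}).

\begin{lem}\label{lem:move}
Let $x\in N$ and $h\ge0$ satisfy $|px|+h/\alpha<r_0$.
\begin{enumerate}
\item The point $z$ on $xb$ with $|xz|=h/\alpha$ satisfies $f_j(z)\ge f_j(x)+h$ for all $j$.
\item If $f_j(x)\le v_j+h$ for all $j$, then $C_v\neq\emptyset$ and $|xC_v|\le h/\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Paths of length $h/\alpha$ from $x$ stay in $N$; in particular $|xb|>h/\alpha$.

(1) For $y\in N$, take $q$ opposite to $b$ at $y$.
Lemma \ref{lem:ang}(2) gives $\angle a_jyb\ge\pi-\angle a_jyq>\pi/2+\varepsilon$.
So inside $N$, each $f_j$ increases along $xb$ at rate at least $\alpha$.

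(2) Take $q$ opposite to $b$ at $x$.
By Lemma \ref{lem:ang}(2), inside $N$ each $f_j$ decreases along $xq$ at rate at least $\alpha$.
So the point of $xq$ at distance $h/\alpha$ from $x$ lies in $C_v$.
\end{proof}

For $x\in N$ and $0\le t\le1$, let $x_t$ be the point on $px$ with $|px_t|=t|px|$.

\begin{lem}\label{lem:rad}
We have $\|f(x_t)-tf(x)\|\le(1-t)|px|/(4L)$.
\end{lem}

\begin{proof}
Assume $x\neq p$ and extend $px$ to a shortest path $pq$ of length $\rho$.
Let $m$ be the right derivative of $f_j$ at $p$ along $pq$.
At every point of $px$, this derivative is at least $m$ by convexity and at most $m+1/(4L)$ by Lemma \ref{lem:ang}(3).
Hence the two numbers $f_j(x)-f_j(x_t)$ and $(1-t)f_j(x)$ both lie in the interval $(1-t)|px|\cdot[m,m+1/(4L)]$.
Their difference is $tf_j(x)-f_j(x_t)$.
\end{proof}

\section{Local properties}\label{sec:loc}

Let $0<r\le\alpha r_0/15$ be arbitrary and put $B:=B(p,r)$.
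We first show that a point can be moved continuously to any nearby fiber, by a distance at most proportional to the change in $f$.

\begin{prop}\label{prop:ret}
There is a continuous map $R:B\times Q(r)\to N$ such that
\[f(R(x,v))=v,\qquad|xR(x,v)|\le L\|f(x)-v\|.\]
\end{prop}

\begin{proof}
Put $e:=\|f(x)-v\|$.
Since $e<2r$, we have $|px|+7e/\alpha<r_0$.
By Lemma \ref{lem:move}(2), $C_v$ is nonempty and $|xC_v|\le e/\alpha$.
Let $z$ be the point on $xb$ with $|xz|=3e/\alpha$, and define $y=R(x,v)$ to be the point of $C_v$ nearest to $z$.
The triangle inequality and Lemma \ref{lem:move}(1) give
\begin{equation}\label{eq:z}
|zy|\le4e/\alpha,\qquad f_j(z)\ge v_j+2e\quad\text{for all }j.
\end{equation}
In particular $|xy|\le7e/\alpha=Le$ and $y\in N$.

We claim $f(y)=v$.
If not, then $f_i(y)<v_i$ for some $i$, and $y\neq z$ by \eqref{eq:z}.
Let $q$ be opposite to $a_i$ at $z$.
Using in turn the convexity of $|q\cdot|$ along $yz$, the inequality $|a_iy|+|yq|\ge|a_iq|=|a_iz|+|zq|$, and \eqref{eq:z}, we get
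\[|yz|\cos\angle qyz\ge|qy|-|qz|\ge f_i(z)-f_i(y)>2e\ge\frac\alpha2|yz|.\]
Thus the derivative of $|z\cdot|$ at $y$ along $yq$ is less than $-\alpha/2$.
For $j\neq i$, the derivative of $f_j$ in the same direction is less than $\sin\delta\le\alpha^2/2$, by Lemma \ref{lem:ang}(1).
Therefore the point $w$ on $yq$ at a small distance $\tau>0$ from $y$ satisfies
\[|zw|<|zy|-\alpha\tau/2,\qquad f_j(w)\le v_j+\alpha^2\tau/2\quad\text{for all }j,\]
where the case $j=i$ holds because $f_i(y)<v_i$.
For small $\tau$, Lemma \ref{lem:move}(2) applies to $w$ and gives $|wC_v|\le\alpha\tau/2$.
Hence $|zC_v|<|zy|$, contrary to the choice of $y$.

To prove continuity, let $(x_n,v^n)\to(x,v)$, with corresponding points $z_n$ and $y_n$.
Clearly $z_n\to z$.
Lemma \ref{lem:move}(2) applied to $y$ gives $|yC_{v^n}|\to0$, so $\limsup|z_ny_n|\le|zy|$.
Every limit point of $(y_n)$ thus lies in $C_v$ within distance $|zy|$ of $z$, and so equals $y$.
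Since $Y$ is compact, $y_n\to y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $x\in B$ and let $s>0$ be small.
If $\|v-f(x)\|<s/L$, then $v\in Q(r)$ and $R(x,v)$ is a preimage of $v$ in $B(x,s)$.
Since $\|\cdot\|$ is at most the Euclidean norm, $f$ is $(1/L)$-open on $B$.

We may assume that $N$ was chosen with Hausdorff dimension $\dim T_p$.
The image of $N$ under the Lipschitz map $f$ contains $Q(r)$, so $k\le\dim T_p$.

Suppose $f(x)=f(y)$ for some $x,y\in B$ with $d:=|xy|>0$.
For every $v$ in a small neighborhood $O$ of $f(x)$, the map $R(\cdot,v)$ sends $xy$ to a path in $N\cap f^{-1}(v)$ whose endpoints are within $d/3$ of $x$ and $y$, respectively.
By the intermediate value theorem, the image of $N$ under the Lipschitz map $(f,|x\cdot|)$ contains $O\times[d/3,2d/3]$.
Hence $k+1\le\dim T_p$.

Consequently, if $k=\dim T_p$, then $f$ is injective on $B$.
For $x,y$ close enough to $p$, the point $R(x,f(y))$ lies in $B$ and so equals $y$.
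This gives $|xy|\le L\|f(x)-f(y)\|$, as required.
\end{proof}

The image of $R$ may leave $B$.
We correct this by first moving toward the center.

\begin{prop}\label{prop:slice}
For $W:=Q(r/(4L))$, there is a continuous map $S:B\times W\to B$ satisfying \eqref{eq:slice}.
\end{prop}

\begin{proof}
For $(x,v)\in B\times W$, put $e:=\|f(x)-v\|$ and define
\[S(x,v):=R(x_t,v),\qquad\text{where }t:=\frac r{r+2Le}\in(0,1].\]
This map is continuous and $f(S(x,v))=v$.
If $f(x)=v$, then $t=1$ and $S(x,v)=x$.
It remains to check that $S(x,v)\in B$.
By Lemma \ref{lem:rad} and the identity $tLe=(1-t)r/2$,
\begin{align*}
L\|f(x_t)-v\|&\le L\|f(x_t)-tf(x)\|+tLe+(1-t)L\|v\|\\
&\le(1-t)\Bigl(\frac r4+\frac r2+\frac r4\Bigr)=(1-t)r.
\end{align*}
Proposition \ref{prop:ret} now gives $|pS(x,v)|\le t|px|+(1-t)r<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hure}]
Set $V:=B\cap f^{-1}(W)$.
This is an open neighborhood of $p$, and it is arbitrarily small because $r$ is.
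The map $S$ takes values in $V$, and $f(V)=W$ since $f(S(p,v))=v$.

Given a homotopy $h_t:Z\to W$ and a lift $H_0:Z\to V$ of $h_0$, the formula
\[H_t(u):=S(H_0(u),h_t(u))\]
defines a lift of $h_t$ that starts at $H_0$.
So $f:V\to W$ is a Hurewicz fibration.

For each $v\in W$, the map $S(\cdot,v)$ retracts the contractible ball $B$ onto the fiber $V\cap f^{-1}(v)$, which is therefore contractible.
Finally, the identity of $V$ equals $x\mapsto S(x,f(x))$, which factors through the contractible space $B\times W$.
Hence $V$ is contractible.
\end{proof}

\end{document}
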